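\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}

\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\err}{\operatorname{err}}

\title[The Capacity Cost of Truthtelling]{The Capacity Cost of Truthtelling\\ in Combinatorial Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Teytelboym and Vardi gave a combinatorial assignment mechanism that is ordinally envy-free, ex-post envy-free up to one good (EF1), asymptotically efficient and, with high probability, not manipulable by any agent. It needs a market that is large relative to the number of preference types, which is factorial in the number of bundles. We remove this dependence. With $m$ goods, bundles of bounded size and manipulation probability $\delta$, we obtain the same properties at every preference profile by adjusting capacities by $O(m\log m/\delta)$ units in total, however many agents and types there are. Every envy-free mechanism needs $\Omega(m/\delta)$ units. If EF1 is not required, or agents have unit demand, we find the exact order of the optimal adjustment per good: it is $\Theta(\Delta\log m/\delta)$ for bundles of size at most $\Delta$.
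\end{abstract}

\maketitle

\section{Introduction}

A university that assigns course schedules, or a charity that divides donated food, must allocate bundles of indivisible goods without money. It would like the outcome to be efficient and fair, before and after any lottery is drawn, and it would like participants to report their preferences truthfully. These goals conflict in small markets \citep{BM}. How large must a market be for the conflict to fade?

\citet{NTV}, henceforth NTV, showed that it does fade. In their Competitive Equilibrium from Random Incomes (CERI), agents spend random token budgets at prices that clear the market in expectation. Their Theorem~7 states that a mechanism called CERI-L is ordinally envy-free, ex-post EF1, asymptotically efficient ex ante and ex post, and \emph{uniformly strategyproof}: with probability close to one, no agent at all can gain by misreporting.

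CERI-L rounds the number of agents of each type to a random grid, so its guarantees depend on the number $\tau$ of types. The proof asks for $64\tau^2/(\epsilon p_{\min})^2$ agents drawn independently from a distribution whose rarest type has probability $p_{\min}$, where $\epsilon$ is the error allowed. With $m$ goods and bundles of size at most $\Delta$, there are
\[
B=\binom{m+\Delta}{\Delta}\le (m+1)^\Delta
\]
bundles and at least $(B-1)!$ types. Ten goods and bundles of size two already give $\tau>10^{90}$.

We measure the cost of incentives by the amount by which capacities must be adjusted for the outcome to be exactly ordinally efficient. A market is large enough once its capacities dwarf this amount. If manipulation is to be possible with probability at most $\delta$, the random grid gives an adjustment of order $\Delta\tau^2/\delta$. Our starting point is that the designer need not protect the whole type distribution from misreports. It is enough to protect the prices.

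First, we construct a mechanism, CERI-N, that keeps all five properties of CERI-L and adjusts capacities by $O(\Delta m\log B/\delta)$ units in total (Theorem~\ref{thm:N}). For fixed $\Delta$, this is $O(\log m/\delta)$ units for the average good. The bound holds at every profile and does not involve the number of agents, the number of types or the capacities. NTV's theorem follows from it (Corollary~\ref{cor:ntv}).

Second, we bound the adjustment of each good separately. An eating mechanism, CERI-E, changes no capacity by more than $O(\Delta\log m/\delta)$ (Theorem~\ref{thm:E}). It has every property above except EF1, which is automatic under unit demand. Both mechanisms can be made exactly feasible ex post (Corollary~\ref{cor:feasible}).

Third, we prove lower bounds for all ordinally envy-free mechanisms, whether or not they use prices. The total adjustment must be $\Omega(\Delta m/\delta)$, and exact strategyproofness costs a constant fraction of capacity in arbitrarily large markets (Theorem~\ref{thm:total}). The adjustment of some good must be $\Omega(\Delta\log m/\delta)$ (Theorem~\ref{thm:each}). Thus CERI-N is optimal in total adjustment up to the factor $\log B$, and CERI-E is optimal good by good up to an absolute constant.

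\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
\hline
Mechanism & Total & Good by good & Ex-post EF1\\
\hline
CERI-L (NTV) & $O(\Delta\tau^2/\delta)$ & $O(\Delta\tau^2/\delta)$ & Yes\\
CERI-N (this paper) & $O(\Delta m\log B/\delta)$ & $O(\Delta m\log B/\delta)$ & Yes\\
CERI-E (this paper) & $O(\Delta m\log m/\delta)$ & $O(\Delta\log m/\delta)$ & If $\Delta=1$\\
\hline
Lower bound (this paper) & $\Omega(\Delta m/\delta)$ & $\Omega(\Delta\log m/\delta)$ & Not assumed\\
\hline
\end{tabular}
\medskip
\caption{Capacity adjustments of ordinally envy-free mechanisms that are manipulable with probability at most $\delta$, for $m\ge2$ and $\delta\le 1/256$.}
\end{table}

The ideal result would give $O(\Delta\log m/\delta)$ for every good together with EF1. For $\Delta\ge2$ we neither prove nor refute it. We have not optimized constants, and we make no claim about running time.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:mech} presents the mechanisms, Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

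\section{Relationship to existing work}\label{sec:related}

\subsection*{Combinatorial assignment}
The closest paper is NTV. We use its model, its equilibrium concept, its notion of incentives and, in one step, its random grid. The argument that nearly equal budgets give EF1 is due to \citet{Budish}. Bundled eating and the rounding theorem that we use are due to \citet{NPV}.

Other large-market mechanisms relax fairness. \citet{Hashimoto} obtains exact incentive compatibility and feasibility with approximate envy-freeness. \citet{NTVdyn} learn prices from a sample and guarantee EF1 outside the sample. \citet{EEV} obtain exact feasibility and efficiency under expected utility, with approximate envy-freeness and incentives near a reference economy known to the designer. We keep envy-freeness exact and assume nothing about the profile.

\subsection*{Unit-demand assignment}
\citet{KM}, \citet{CK} and \citet{LP} study the Probabilistic Serial mechanism of \citet{BM} in large markets. Our Lemma~\ref{lem:rich} is a form of Liu and Pycia's characterization of that mechanism. \citet{BE} show that strategyproofness and envy-freeness conflict with weak but exact efficiency axioms. Our lower bounds measure the conflict when efficiency and strategyproofness are both relaxed.

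\subsection*{Stable algorithms}
Using randomness to make an estimate insensitive to every single report goes back to \citet{GH}. Our Lemma~\ref{lem:stable} combines two known tools: the exponential mechanism \citep{MT} and correlated sampling \citep{KT}. \citet{Bun} use correlated sampling in a similar way to pass from privacy to replicability. \citet{CKRW} and \citet{KMRW} obtain approximate truthfulness by computing equilibria and admission cutoffs privately. \citet{Hsu} bound the complexity of demand as a function of prices, and the random thresholds in CERI-E resemble those of the sparse vector technique \citep{DR}. What we add is a way to select prices whose error does not grow with the market, together with the lower bounds.

\section{Model}\label{sec:model}

There are $n$ agents and $m$ goods with capacities $\cc\in\mathbb N^m$. A \emph{bundle} is a vector $\x\in\mathbb N^m$ with $\|\x\|_1\le\Delta$, where $\Delta\ge1$. Note that $B\ge\max\{m+1,\Delta+1\}\ge2$. A \emph{type} is a set of acceptable bundles containing $\zero$, with a strict order in which $\zero$ comes last. Unacceptable bundles are worse than $\zero$. Agents report types from a set $\Theta$, which is the set of all types unless we say otherwise. An \emph{economy} is a pair $(\cc,\succ)$, where $\succ$ is the profile of types.

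An \emph{upper set} of agent $i$ is a set $\{\y:\y\succeq_i\x\}$ with $\x$ acceptable. One lottery \emph{dominates} another for $i$ if it gives each of her upper sets at least as much probability. A \emph{lottery allocation} gives each agent a lottery over her acceptable bundles. It is
\begin{itemize}
\item \emph{ordinally efficient for} $\cc'\in\R^m_+$ if expected consumption is at most $\cc'$, and no different lottery allocation with this property dominates it for every agent;
\item \emph{$\kappa$-ex-post efficient for} $\cc'$ if it can be implemented as a lottery over allocations, each feasible and Pareto-efficient for some capacities at most $\cc'+\kappa\one$;
\item \emph{ordinally envy-free} if each agent's lottery dominates, for her, the lottery of any other agent;
\item \emph{ex-post EF1} if for any agents $i,i'$ and any bundles $\x_i,\x_{i'}$ in the supports of their lotteries, some good $j$ satisfies $\x_i\succeq_i(\x_{i'}-\e^j)^+$.
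\end{itemize}

Given prices $\p\ge\zero$ and a random income, an agent's \emph{demand} is the lottery generated by buying her best affordable bundle. Prices and demands form a \emph{CERI for} $\cc'$ if the expected total demand for each good $j$ is at most $c'_j$, with equality when $p_j>0$. We use the following facts from NTV. The Appendix repeats the short proof because our adjusted capacities need not be integers.

\begin{lemma}[NTV, Theorems 2--5]\label{lem:ceri}
The allocation of a CERI for $\cc'$ is ordinally efficient for $\cc'$ and $(\Delta-1)$-ex-post efficient for $\lceil\cc'\rceil$. It is ordinally envy-free if incomes are identically distributed, and ex-post EF1 if they lie in $[\Delta,\Delta+1]$.
\end{lemma}

A \emph{random mechanism} draws $\omega$ independently of the reports and then applies a map $\Phi^\omega$ from economies to lottery allocations. As in NTV, efficiency and envy are evaluated given $\omega$, and the requirements must hold for \emph{every} $\omega$.

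\begin{definition}
An economy is \emph{safe} for $\Phi^\omega$ if every agent's lottery under truthtelling dominates her lottery under each of her misreports. A random mechanism is \emph{uniformly $\delta$-strategyproof} if each economy is safe with probability at least $1-\delta$.\footnote{NTV take the sample space to be finite. This is no restriction. Given $n$ and $\cc$ there are finitely many profiles, so we may keep one $\omega$ for each possible set of safe profiles and give it the probability of that set.}
\end{definition}

Uniform strategyproofness in the sense of NTV means that $\delta$ can be taken to vanish as $n$ grows.

\begin{definition}
A random mechanism has \emph{total adjustment} at most $R$ if, for every $\omega$ and every economy, its allocation is ordinally efficient for some $\cc'$ with $\|\cc'-\cc\|_1\le R$. \emph{Good-by-good adjustment} is defined in the same way with $\|\cc'-\cc\|_\infty$.
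\end{definition}

NTV call an allocation \emph{ordinally $\epsilon$-efficient} if it is ordinally efficient for some $\cc'$ with $(1-\epsilon)\cc\le\cc'\le(1+\epsilon)\cc$. An adjustment of at most $R$ gives this at every profile once all capacities exceed $R/\epsilon$.

\section{The mechanisms and their incentive properties}\label{sec:mech}

Fix $n$ and $\delta\in(0,1]$. The mechanisms below accept any real capacities $\cc\ge\zero$.

\subsection{Stable selection}
Two profiles are \emph{neighbors} if they differ in at most one report. A random rule is \emph{$\delta$-stable} if, for each profile, with probability at least $1-\delta$ it makes the same choice at all neighbors of that profile. Suppose that prices and incomes are chosen by such a rule and agents receive their demands. With probability at least $1-\delta$, nobody can affect her own budget sets. The mechanism is therefore uniformly $\delta$-strategyproof.

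\begin{lemma}[Stable selection]\label{lem:stable}
\leavevmode
\begin{enumerate}
\item[(i)] For each profile $\succ$, let $f_\succ$ be a bounded probability density on a fixed finite measure space, and let $\ell_\succ$ be a measurable loss that is at most $W$ with $f_\succ$-probability at least $1/2$. Suppose that $f_{\succ'}\le e^{\delta/10}f_\succ$ and $|\ell_{\succ'}-\ell_\succ|\le\sigma$ for all neighbors $\succ,\succ'$. Then some $\delta$-stable rule always has loss at most $W+10\sigma/\delta$.
\item[(ii)] Suppose that each of $Q$ candidates has a score that changes by at most $\sigma$ between neighbors. Then some $\delta$-stable rule always picks a candidate whose score exceeds the minimum by less than $20\sigma\ln(6Q)/\delta$.
\end{enumerate}
\end{lemma}

\subsection{CERI-N mechanism}
Give every agent an income uniform on $[\Delta,\Delta+1)$, and restrict prices to $\Pi=[0,\Delta+1]^m$. Let $d_\theta(\p)$ be the expected demand of type $\theta$. A \emph{population} is a vector $\psi\in\R_+^\Theta$ of possibly fractional numbers of agents. Its demand is $D(\p,\psi)=\sum_\theta\psi_\theta d_\theta(\p)$, and its clearing error is
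\[
\err(\p,\psi)=\sum_{j:\,p_j>0}|D_j(\p,\psi)-c_j|+\sum_{j:\,p_j=0}\bigl(D_j(\p,\psi)-c_j\bigr)^+ .
\]
For an integer $L\ge1$, define the score
\[
S(\p,\psi)=\inf_{\psi'\in\R_+^\Theta}\bigl\{\Delta\|\psi'-\psi\|_1+L\err(\p,\psi')\bigr\}.
\]
Since $\|d_\theta\|_1\le\Delta$, we have $\err\le S$, with equality when $L=1$. Larger values of $L$ are needed only for Corollary~\ref{cor:ntv}. Changing one report changes $S$ by at most $2\Delta$.

One could apply Lemma~\ref{lem:stable} to a fine grid of prices. But the grid would have to become finer as $n$ grows, and the error would grow with it. We avoid this by using the fact that demand is piecewise affine. Write $\bar\p=(\p,1)\in\R^{m+1}$.

\begin{lemma}\label{lem:cells}
The box $\Pi$ is covered by at most $B^{2m}$ \emph{cells} such that, on each cell $C$ and for each type $\theta$, we have $d_\theta(\p)=A^C_\theta\bar\p$ for an integer matrix $A^C_\theta$ with entries at most $\Delta B^2$ in absolute value. Moreover, every population has clearing error zero at some $\p\in\Pi$.
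\end{lemma}

Put $A^C(\psi)=\sum_\theta\psi_\theta A^C_\theta$ and $u=\Delta/\delta$. The letter N below stands for the net of prices built in step (iv).

\begin{definition}[CERI-N mechanism]
The steps use independent randomness.
\begin{enumerate}
\item[(i)] Elicit the types, and let $\psi$ be the reported population.
\item[(ii)] Choose a cell $C$ by Lemma~\ref{lem:stable}(ii), with parameter $\delta/3$ and score $\inf_{\p\in C}S(\p,\psi)$.
\item[(iii)] Let $g=\lceil12uB^4\rceil$ and draw $z$ uniformly from $\{1,\dots,g\}$. Round each entry of $A^C(\psi)$ down to $z+g\mathbb Z$, and call the result $\widehat A$.
\item[(iv)] Divide $[0,\Delta+1]$ into $\{0\}$ and intervals of length $1/(LB^{15})$. Divide $\R$ into the two rays outside $[-uB^{17},uB^{17}]$ and intervals of length $u/L$. Call two price vectors in $C$ equivalent if, for each $j$, they put $p_j$ in the same part of the first division and $(\widehat A\bar\p)_j-c_j$ in the same part of the second. Fix one representative of each class, using only $C$, $\widehat A$ and $\cc$.
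\item[(v)] Choose a representative $\p$ by Lemma~\ref{lem:stable}(ii), with parameter $\delta/3$ and score $S(\p,\psi)$. Give each agent her demand at $\p$.
\end{enumerate}
\end{definition}

\begin{theorem}[CERI-N]\label{thm:N}
Let $R=6000\,\Delta m\ln(LB)/\delta$. The CERI-N mechanism is (i) uniformly $\delta$-strategyproof. For every profile and every $\omega$, its prices satisfy $S(\p,\psi)\le R$ and its outcome is a CERI for some $\cc'$ with $\|\cc'-\cc\|_1\le R$. Its allocation is (ii) ordinally efficient for $\cc'$, (iii) $(\Delta-1)$-ex-post efficient for $\lceil\cc'\rceil$, (iv) ordinally envy-free and (v) ex-post EF1.
\end{theorem}

The matrix $\widehat A$ is far too inaccurate to set prices with. It serves only to draw up a list of candidates. Its inaccuracy affects the length of that list, and so enters the final bound only through a logarithm.

\subsection{CERI-E mechanism}
The error of CERI-N might be concentrated on a few goods. We can rule this out by closing the markets one at a time.

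Let $\mathbf t\in[0,1]^m$ be a vector of \emph{closing times}. At time $r\in[0,1)$, good $j$ is open if $r<t_j$, and each agent eats her best bundle among those made of open goods. She receives each bundle with probability equal to the time she spends on it. Let $v_j(r)$ be the total rate at which $j$ is eaten, and let $G_j(r)=\int_0^rv_j$. The loss $\ell_\succ(\mathbf t)$ is the largest of the numbers $|G_j(1)-c_j|$ for $t_j<1$ and $(G_j(1)-c_j)^+$ for $t_j=1$. Set $\lambda=\delta/(90\Delta)$ and
\begin{equation}\label{eq:clock}
h_j(r)=\bigl(\lambda v_j(r)+m\bigr)e^{\lambda(G_j(r)-c_j)},\qquad I_j(r)=\int_0^rh_j .
\end{equation}

\begin{definition}[CERI-E mechanism]
Let $Y_1,\dots,Y_m$ be independent, with $\mathbb P(Y_j>y)=1/(1+y)$ for $y\ge0$. Let $f_\succ$ be the density of the closing times when each good $j$ closes as soon as $I_j$ reaches $Y_j$, or else at time~$1$. Choose $\mathbf t$ by Lemma~\ref{lem:stable}(i), with density $f_\succ$ and loss $\ell_\succ$, and let the agents eat.
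\end{definition}

\begin{theorem}[CERI-E]\label{thm:E}
Let $R=300\,\Delta\ln(2m)/\delta$. The CERI-E mechanism is (i) uniformly $\delta$-strategyproof. For every profile and every $\omega$, its outcome is a CERI for some $\cc'$ with $\|\cc'-\cc\|_\infty\le R$. Its allocation is (ii) ordinally efficient for $\cc'$, (iii) $(\Delta-1)$-ex-post efficient for $\lceil\cc'\rceil$, (iv) ordinally envy-free and (v) ex-post EF1 if $\Delta=1$.
\end{theorem}

Both terms in the first factor of $h_j$ are needed. The term $\lambda v_j$ makes a good close in time however fast it is eaten. The term $m$ limits the influence of an agent who happens to be eating every good at the moment it closes.

\subsection{Feasibility and large markets}
A designer who cannot add capacity can hold some back.

\begin{corollary}[Exact feasibility]\label{cor:feasible}
Take either mechanism with its bound $R$, and let $R'=\lceil R\rceil+\Delta-1$. Withdraw the goods with capacity below $R'$, reduce the other capacities by $R'$, and run the mechanism on the remaining goods. The incentive and envy properties are unchanged. The allocation is ordinally efficient for some $\cc'$ with $\cc-2R'\one\le\cc'\le\cc$, and it can be implemented without ever exceeding $\cc$.
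\end{corollary}

\begin{proof}
Put $c'_j=0$ for withdrawn goods. The others satisfy $c_j-2R'\le c'_j\le c_j-(\Delta-1)$. Apply Lemma~\ref{lem:ceri} to them.
\end{proof}

NTV's Theorem~7 also covers small capacities, provided that every type is common. So does Theorem~\ref{thm:N}.

\begin{corollary}\label{cor:ntv}
Run CERI-N with $\delta=n^{-1/2}$, $L=n$ and capacities $(1-n^{-1/4})\cc$, where $\cc\ge\one$. For all $\alpha,\epsilon>0$ there is $\bar n$, independent of $\cc$, with the following property. If $n>\bar n$ and each type in $\Theta$ is reported by at least $\alpha n$ agents, then for every $\omega$ the outcome is a CERI for some $\cc'$ with $(1-\epsilon)\cc\le\cc'\le\cc$.
\end{corollary}

\begin{proof}
Here $R=O(\sqrt n\ln n)$, so $\zeta=2R/(\alpha n)$ is $o(n^{-1/4})$. Since $S(\p,\psi)<2R$, some $\psi'$ satisfies $(1-\zeta)\psi\le\psi'\le(1+\zeta)\psi$ and has clearing error at most $\zeta\le\zeta\min_jc_j$. Hence $D_j(\p,\psi)\le c_j(1-n^{-1/4}+\zeta)/(1-\zeta)\le c_j$ for large $n$. If $p_j>0$, then also $D_j(\p,\psi)\ge c_j(1-n^{-1/4}-\zeta)/(1+\zeta)$. Take $c'_j=D_j(\p,\psi)$ if $p_j>0$, and $c'_j=c_j$ otherwise.
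\end{proof}

If types are drawn independently from a distribution with support $\Theta$, as in NTV's proof, the hypothesis holds for $\alpha=p_{\min}/2$ with probability tending to one.

\section{Lower bounds}\label{sec:lower}

The results in this section assume neither EF1 nor anonymity, and they allow capacities to be raised as well as lowered.

\begin{theorem}[Total adjustment]\label{thm:total}
Let $m\ge2$, let $0\le\delta\le1/4$, and let $N$ be a positive multiple of $4$. There is a market with at most $mN$ agents and total capacity at most $\Delta mN$ in which every ordinally envy-free and uniformly $\delta$-strategyproof mechanism has total adjustment at least
\[
\frac{\Delta m}{1200}\,\min\Bigl\{N,\frac1\delta\Bigr\}.
\]
\end{theorem}

For $\delta=0$ the minimum is $N$. A mechanism that is exactly strategyproof and envy-free must therefore adjust a constant fraction of total capacity, however large the market.

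The idea is that an agent who swaps her top two goods must not change her chance of getting one of them. Efficiency and envy-freeness force this chance to drift as more agents swap. It can move only at unsafe profiles, so between them an error builds up.

\begin{theorem}[Good-by-good adjustment]\label{thm:each}
Let $m\ge6$ and $0<\delta\le1/256$. If an ordinally envy-free and uniformly $\delta$-strategyproof mechanism has good-by-good adjustment at most $R$ for all $n$ and $\cc$, then
\[
R\ge\frac{\Delta\lfloor\log_3(m/2)\rfloor}{1024\,\delta}.
\]
\end{theorem}

For $2\le m\le5$, Theorem~\ref{thm:total} gives $R\ge\Delta/(1200\delta)$. With Theorem~\ref{thm:E}, the optimal good-by-good adjustment is thus $\Theta(\Delta\log m/\delta)$ for all $m\ge2$, $\Delta\ge1$ and $\delta\le1/256$, with absolute constants.

The logarithm appears because one agent can shift her demand to any of many goods while her lottery reveals the state of all their markets. All these markets must then be stable at once.

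\section{Conclusion}\label{sec:conclusion}

The cost of uniform strategyproofness is governed by the number of goods and the size of bundles. The number of preference types plays no role.

Two gaps remain. The optimal total adjustment lies between $\Delta m/\delta$ and $\Delta m\log B/\delta$. With EF1 and $\Delta\ge2$, the optimal good-by-good adjustment lies between $\Delta\log m/\delta$ and $\Delta m\log B/\delta$. The second gap is the more interesting one. Our optimal bound relies on closing markets in sequence, whereas prices for nearly equal incomes come from a fixed point. We do not know whether EF1 makes truthtelling more expensive.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:ceri}}
If $\x$ is in the support of $i$'s demand and $\y\succ_i\x$, then $\p\cdot\y>\p\cdot\x$. A different lottery that dominates her demand is obtained by moving probability to preferred bundles, so it costs strictly more in expectation. A different allocation that dominates for everyone therefore costs more than $\p\cdot\cc'$ and is infeasible.

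We use the following theorem of \citet[Theorem~2.1]{NPV}: a lottery allocation whose expected consumption is at most an integer vector $\hat\cc$ can be implemented over allocations that consume at most $\hat\cc+(\Delta-1)\one$. Take $\hat\cc=\lceil\cc'\rceil$. By the same cost comparison, each of these allocations is Pareto-efficient for capacities equal to its own consumption.

At equal incomes, an agent weakly prefers her own choice to anyone else's. Identical income distributions thus give ordinal envy-freeness. Finally, removing the most expensive unit from an affordable bundle leaves a cost of at most $(1-1/\Delta)(\Delta+1)<\Delta$, which everyone can always afford. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}
\emph{Part (i).} Put $\eta=\delta/10$. Let $\chi_\succ$ be $1-\eta(\ell_\succ-W)/\sigma$ truncated to $[0,1]$, and let $w_\succ=f_\succ\chi_\succ$. Then $\int w_\succ\ge1/2$, and $w_\succ$ vanishes where the loss exceeds $W+\sigma/\eta$. For neighbors,
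\[
|w_{\succ'}-w_\succ|\le|f_{\succ'}-f_\succ|+f_\succ|\chi_{\succ'}-\chi_\succ|\le(e^\eta-1+\eta)f_\succ\le\tfrac52\eta f_\succ .
\]

There are finitely many profiles, so the weights have a common bound $\bar w$. Draw independent pairs $(x_1,y_1),(x_2,y_2),\dots$, with $x_l$ from the normalized base measure and $y_l$ uniform on $[0,\bar w]$. At profile $\succ$, choose the first $x_l$ with $y_l<w_\succ(x_l)$. After discarding a null event, this is defined at every profile, and its loss is as claimed.

Fix a profile, and let $w^+$ and $w^-$ be the pointwise maximum and minimum of the weights over its neighbors. Consider the first pair with $y_l<w^+(x_l)$. If also $y_l<w^-(x_l)$, all neighbors choose $x_l$. This fails with probability $\int(w^+-w^-)/\int w^+\le5\eta/(1/2)=\delta$.

\emph{Part (ii).} Let the loss be the score minus the minimum score. It changes by at most $2\sigma$ between neighbors. Let $f_\succ$ be proportional to $\exp(-\eta\cdot\text{score}/(2\sigma))$. Each weight and their sum change by a factor of at most $e^{\eta/2}$, so $f_{\succ'}\le e^\eta f_\succ$. The loss exceeds $W=(2\sigma/\eta)\ln(2Q)$ with probability at most $1/2$. Part (i) gives a loss of at most $(2\sigma/\eta)\ln(2eQ)<20\sigma\ln(6Q)/\delta$. \qed

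\subsection{Proof of Lemma~\ref{lem:cells}}
Bundle $\x$ is affordable with probability $a(\x)=\min\{1,(\Delta+1-\p\cdot\x)^+\}$. If type $\theta$ ranks $\x^1\succ\dots\succ\x^h=\zero$, then
\[
d_\theta(\p)=\sum_{l<h}(\x^l-\x^{l+1})\max_{k\le l}a(\x^k),
\]
which is continuous in $\p$. Consider the hyperplanes $\p\cdot\x=\p\cdot\y$ for $\x\ne\y$, and $\p\cdot\x=\Delta$ and $\p\cdot\x=\Delta+1$ for $\x\ne\zero$. Their number $H$ is at most $\binom B2+2(B-1)\le B^2-1$. They cut $\R^m$ into at most $\sum_{l\le m}\binom Hl\le(H+1)^m\le B^{2m}$ regions. The cells are the nonempty intersections of $\Pi$ with the closures of these regions. On a cell, each maximum above equals $0$, $1$ or $\Delta+1-\p\cdot\x$ for a fixed $\x$. Hence $d_\theta$ is affine there, with integer coefficients bounded by $B\Delta(\Delta+1)\le\Delta B^2$.

For the last claim we follow NTV's existence argument. Map $\p$ to $\p+D(\p,\psi)-\cc$, truncated coordinatewise to $\Pi$, and take a Brouwer fixed point. There $D_j\ge c_j$ if $p_j>0$, and $D_j\le c_j$ if $p_j<\Delta+1$. If $p_j=\Delta+1$, then $D_j=0\le c_j$. So the clearing error is zero. \qed

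\subsection{Proof of Theorem~\ref{thm:N}}
\emph{Incentives.} Step (ii) is $\delta/3$-stable, and so is step (v) for any given $C$ and $\widehat A$. Given $C$, one report moves each entry of $A^C(\psi)$ by at most $2\Delta B^2$. The probability that some such move changes the rounding of a given entry is at most $4\Delta B^2/g$. There are $m(m+1)\le B^2$ entries, so step (iii) is also $\delta/3$-stable. By the union bound the prices are $\delta$-stable, which proves (i).

\emph{The cell contains good prices.} With $\sigma=2\Delta$ and parameter $\delta/3$, Lemma~\ref{lem:stable}(ii) loses less than $120u\ln(6Q)$. In step (ii) the minimum score is zero and $6Q\le B^{5m}$. So there are $\p^*\in C$ and a population $\psi^*$ with
\begin{equation}\label{eq:star}
\Delta\|\psi^*-\psi\|_1+L\err(\p^*,\psi^*)\le\Lambda:=600\,um\ln B\le600\,uB^2 .
\end{equation}

\emph{The list contains good prices.} For $\p\in C$ write $Z(\p)=D(\p,\psi^*)-\cc$ and $\widehat Z(\p)=\widehat A\bar\p-\cc$. Then $Z(\p)-\widehat Z(\p)=E\bar\p$, where $E=A^C(\psi^*)-\widehat A$. Each entry of $E$ has absolute value at most
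\[
\Delta B^2\|\psi^*-\psi\|_1+g\le B^2\Lambda+g\le613\,uB^4\le uB^{14}.
\]
Since $\|\bar\p\|_1\le m(\Delta+1)+1\le B^2$, we have $\|Z-\widehat Z\|_\infty\le uB^{16}$ on $C$. Also $\Lambda\le uB^{16}$.

Let $\q$ be the representative equivalent to $\p^*$. The two vectors have the same zero coordinates. Fix a good $j$. By \eqref{eq:star}, $Z_j(\p^*)\le\Lambda$, so $\widehat Z_j(\p^*)\le uB^{17}$. There are two cases.
\begin{itemize}
\item Suppose that $\widehat Z_j(\p^*)<-uB^{17}$. Then $Z_j(\p^*)<-\Lambda$, so \eqref{eq:star} forces $p^*_j=0$, and hence $q_j=0$. Equivalence gives $\widehat Z_j(\q)<-uB^{17}$, so $Z_j(\q)<0$. Good $j$ contributes nothing to $\err(\q,\psi^*)$.
\item Otherwise, equivalence gives $|\widehat Z_j(\q)-\widehat Z_j(\p^*)|\le u/L$. Therefore
\[
|Z_j(\q)-Z_j(\p^*)|\le\frac uL+\frac{m\cdot uB^{14}}{LB^{15}}\le\frac{2u}L .
\]
\end{itemize}
Summing over goods, $\err(\q,\psi^*)\le\err(\p^*,\psi^*)+2mu/L$. By \eqref{eq:star}, $S(\q,\psi)\le\Lambda+2mu$.

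\emph{The list is short.} The two divisions in step (iv) have at most $LB^{17}$ and $LB^{19}$ parts. So the number $Q$ of representatives satisfies $6Q\le(LB)^{39m}$, and the chosen prices satisfy
\[
S(\p,\psi)\le\Lambda+2mu+4680\,um\ln(LB)\le R .
\]
Put $c'_j=D_j(\p,\psi)$ if $p_j>0$, and $c'_j=\max\{c_j,D_j(\p,\psi)\}$ otherwise. The outcome is a CERI for $\cc'$, and $\|\cc'-\cc\|_1=\err(\p,\psi)\le R$. Lemma~\ref{lem:ceri} gives (ii)--(v). \qed

\subsection{Proof of Theorem~\ref{thm:E}}
\emph{The density.} In each coordinate, take as base measure Lebesgue measure on $[0,1)$ plus a unit atom at $1$. The functions in \eqref{eq:clock} depend only on closings that have already occurred. Given the past, an open good $j$ closes at hazard rate $h_j/(1+I_j)$, whose integral up to time $r$ is $\ln(1+I_j(r))$. The closing times therefore have the bounded density
\[
f_\succ(\mathbf t)=\prod_{j:\,t_j<1}\frac{h_j(t_j-)}{(1+I_j(t_j))^2}\ \prod_{j:\,t_j=1}\frac1{1+I_j(1)},
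\]
where $h_j$ and $I_j$ are computed along $\mathbf t$, and $h_j(0-)$ means $h_j(0)$.

\emph{One report has little effect.} Fix $\mathbf t$ and change one report. Let $\mu_j$ be the amount of $j$ eaten by the old type plus the amount eaten by the new type, so that $\sum_j\mu_j\le2\Delta$. At all times, $G_j$ changes by at most $\mu_j$ and $v_j$ by at most $\Delta$. So $\ln h_j$ changes by at most $\lambda\mu_j+\lambda\Delta/m$, and hence so does $\ln(1+I_j)$. It follows that $\ln f_\succ(\mathbf t)$ changes by at most
\[
3\sum_j(\lambda\mu_j+\lambda\Delta/m)\le9\lambda\Delta=\delta/10 .
\]
The loss changes by at most $\Delta$.

\emph{The loss is usually small.} Let $M_j=e^{\lambda(G_j-c_j)}$. This function is nondecreasing, $M_j(0)\le1$, and $h_j=M_j'+mM_j$ almost everywhere. Thus
\[
M_j(r)-1\le I_j(r)\le(m+1)M_j(r).
\]
With probability at least $1-2m/(4m+1)>1/2$, all the $Y_j$ lie in $[1/(4m),4m]$. We have $I_j(t_j)\le Y_j$, with equality if $t_j<1$. On this event, therefore, $M_j(t_j)\le4m+1$ for all $j$, and $M_j(t_j)\ge1/(4m(m+1))$ whenever $t_j<1$. Since $G_j(t_j)=G_j(1)$, the loss is at most $W=3\ln(2m)/\lambda$. Lemma~\ref{lem:stable}(i) now gives $\delta$-stable closing times whose loss is always at most $W+10\Delta/\delta\le R$.

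\emph{The outcome is a CERI.} We translate closing times into prices as in NTV, Section~5. Let $r_1<\dots<r_k$ be the distinct closing times below $1$, and put $r_0=0$ and $r_{k+1}=1$. Price a good that closes at $r_l<1$ at $(\Delta+1)^{-l}$, and price the other goods at zero. For $0\le l\le k$, give each agent the income $\Delta(\Delta+1)^{-l-1}$ with probability $r_{l+1}-r_l$. This income buys exactly the bundles made of goods open during $[r_l,r_{l+1})$. The outcome is thus a CERI with identically distributed incomes, for $c'_j=G_j(1)$ if $t_j<1$ and $c'_j=\max\{c_j,G_j(1)\}$ otherwise. Here $\|\cc'-\cc\|_\infty=\ell_\succ(\mathbf t)\le R$. Stability gives (i), Lemma~\ref{lem:ceri} gives (ii)--(iv), and (v) is immediate. \qed

\subsection{Proof of Theorem~\ref{thm:total}}
In both lower bounds, the only nonempty acceptable bundles are of the form $\Delta\e^j$. Measuring quantities in multiples of $\Delta$, we may assume that $\Delta=1$ and multiply the resulting bound by $\Delta$. Put $K=\lfloor m/2\rfloor$. If $m$ is odd, the last good has one unit and nobody wants it.

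There are $K$ separate blocks. A block has goods $a$ and $b$, with capacities $N/4$ and $N/2$. It has $N$ agents who accept only $a$, and $N$ \emph{flexible} agents who accept both. The first $s$ flexible agents prefer $a$ and the others prefer $b$, where $1\le s\le N-1$. A profile is thus a vector $\mathbf s=(s_1,\dots,s_K)$.

Suppose that the total adjustment is at most $R$. For given $\omega$ and $\mathbf s$, let $\xi_k(\mathbf s)$ be the part of $\|\cc'-\cc\|_1$ that falls in block $k$. Consider one block and drop its index. By envy-freeness, all agents who rank $a$ first get $a$ with the same probability $\alpha$, and all flexible agents get some good with the same probability $\beta\ge\alpha$. We claim that
\begin{equation}\label{eq:track}
\xi<\frac N4\quad\Longrightarrow\quad|N\beta-\phi(s)|\le\xi,\qquad\text{where }\phi(s)=\frac N2+\frac N4\cdot\frac s{N+s}.
\end{equation}
Indeed, $N\beta\le c'_a+c'_b<N$, so flexible agents sometimes get nothing, and efficiency requires both goods to be used up. If $\beta=\alpha$, then $c'_b\le N\beta=N\alpha\le c'_a$, contrary to $\xi<N/4$. So flexible agents who prefer $a$ sometimes get $b$. Those who prefer $b$ then never get $a$, since otherwise the two could trade. Hence $c'_a=(N+s)\alpha$ and $N\beta=c'_b+s\alpha=c'_b+c'_as/(N+s)$, which proves \eqref{eq:track}. Note that $\phi(s+1)-\phi(s)\ge1/16$.

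Let $l=\min\{N-2,\lfloor1/(2\delta)\rfloor-1\}$, so that $l\ge\min\{N,1/\delta\}/6$. Fix $k$ and a profile $\mathbf s$ with $s_k=1$. The profiles $\mathbf s,\mathbf s+\e^k,\dots,\mathbf s+l\e^k$ are all safe with probability at least $1-(l+1)\delta\ge1/2$. Consecutive ones differ in the report of one agent, and $\{a,b\}$ is an upper set under both of her reports. When both profiles are safe, the value of $\beta$ in block $k$ is therefore the same at both. On the event that all are safe, \eqref{eq:track} gives $\xi_k(\mathbf s)+\xi_k(\mathbf s+l\e^k)\ge\min\{N/4,l/16\}=l/16$.

Now draw $\mathbf s$ uniformly from $\{1,l+1\}^K$. Pairing profiles along coordinate $k$ gives $\E\,\xi_k\ge l/64$. Summing over $k$ and using $K\ge m/3$, we obtain $R\ge Kl/64\ge m\min\{N,1/\delta\}/1152$. \qed

\subsection{Proof of Theorem~\ref{thm:each}}
As before, assume that $\Delta=1$ and put $K=\lfloor m/2\rfloor\ge3$. Let $J=\lfloor\log_3K\rfloor=\lfloor\log_3(m/2)\rfloor$. We need two lemmas. The first says that any admissible allocation is described by closing times.

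\begin{lemma}[cf.\ \citealp{LP}]\label{lem:rich}
Suppose that every unit-demand type over a given set of goods is present, and that the allocation is ordinally envy-free and ordinally efficient for $\cc'$. Let $t_j$ be the probability that an agent who accepts only $j$ gets it. Then each agent gets a good from each of her upper sets $U\not\ni\zero$ with probability $\max_{j\in U}t_j$. If $t_j<1$, the expected consumption of $j$ is $c'_j$.
\end{lemma}

\begin{proof}
The last claim follows from efficiency. Let $U$ be an upper set of agent $i$. By envy-freeness, her probability of $U$ is at least $\max_{j\in U}t_j$.

There is a good $j\in U$ that nobody prefers to a good of $U$ which she gets with positive probability. Otherwise there would be a cycle of improving trades within $U$. Consider an agent who accepts exactly the goods in $U$ and ranks $j$ first. She gets no good other than $j$. She gets $j$ with probability at most $t_j$, since an agent who accepts only $j$ does not envy her. She does not envy $i$, so $i$'s probability of $U$ is at most $t_j$.
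\end{proof}

The second lemma is the source of the logarithm.

\begin{lemma}\label{lem:flow}
Let $H>0$ and $g=\max\{1,2H/J\}$. There is a map $\rho$ from $\R^K$ to probability vectors on $\{1,\dots,K\}$ such that
\[
\sum_k\rho_k(\y+\e^k)\le1-\frac1{32g}\qquad\text{whenever }\max_ky_k-\min_ky_k\le H .
\]
\end{lemma}

\begin{proof}
For $q\in\{1,3,\dots,3^{J-1}\}$, draw a set $T$ of $2q$ indices with probability proportional to $\prod_{k\in T}2^{-y_k/g}$. Let $\pi_k=\pi^q_k(\y)$ be the probability that $k\in T$, so that $\sum_k\pi_k=2q$. Define $\rho_k$ as the average of $\pi^q_k/(2q)$ over the $J$ values of $q$.

Raising $y_k$ by one multiplies the odds of $k\in T$ by $2^{-1/g}$. Hence
\begin{equation}\label{eq:odds}
\pi^q_k(\y)-\pi^q_k(\y+\e^k)\ge(1-2^{-1/g})\,\pi_k(1-\pi_k)\ge\frac{\pi_k(1-\pi_k)}{2g}.
\end{equation}
Relabel so that $y_1\le\dots\le y_K$. Exchanging two indices shows that $\pi_1\ge\dots\ge\pi_K$. It also shows that $\pi_k\ge\pi_l/2$ and $1-\pi_k\ge(1-\pi_l)/2$ whenever $|y_k-y_l|\le g$.

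The differences $y_{3q}-y_{q+1}$ sum to at most $H$, so at least half of them are at most $g$. For such a $q$, we check that $\sum_k\pi_k(1-\pi_k)\ge q/4$.
\begin{itemize}
\item If $\pi_{q+1}<1/2$, the sum is at least $\frac12\sum_{k>q}\pi_k\ge q/2$.
\item If $\pi_{3q}>1/2$, it is at least $\frac12\sum_{k\le3q}(1-\pi_k)\ge q/2$.
\item Otherwise $\pi_k\in[1/4,3/4]$ for $q<k\le3q$, and it is at least $3q/8$.
\end{itemize}
Sum \eqref{eq:odds} over $k$, divide by $2q$ and average over $q$. This gives
\[
1-\sum_k\rho_k(\y+\e^k)\ge\frac12\cdot\frac18\cdot\frac1{2g}.\qedhere
\]
\end{proof}

\emph{The economies.} The goods are $a_1,\dots,a_K$ and $b_1,\dots,b_K$. Good $a_k$ has capacity $N/2$ and good $b_k$ has capacity $Nk/(4K)$, where $N$ is a multiple of $4K$. There are three groups of agents.
\begin{itemize}
\item For each $k$, there are $N$ \emph{background} agents with ranking $a_k\succ b_k\succ\zero$.
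\item There is one agent of each unit-demand type over these goods.
\item There are $F$ \emph{flexible} agents, each of one of $K$ kinds. Kind $k$ ranks $a_k$ first, then the other $a$-goods in index order, and then $b_1\succ\dots\succ b_K$.
\end{itemize}
A profile is a word $w\in\{1,\dots,K\}^F$ listing the kinds. Let $s_k(w)$ be the number of flexible agents of kind $k$.

\emph{The closing times track the profile.} Fix $F$ and let $N\to\infty$. The following estimates are uniform in $w$ and $\omega$. By Lemma~\ref{lem:rich}, the consumption of $a_k$ is $Nt_{a_k}+O(1)$, and that of $a_k$ and $b_k$ together is $N\max\{t_{a_k},t_{b_k}\}+O(1)$. The latter is at most $3N/4+2R$. So both times are below $1$ and both goods are used up. It follows that
\[
t_{a_k}\to\frac12,\qquad t_{b_k}\to\frac12+\frac k{4K}.
\]
By Lemma~\ref{lem:rich}, each agent's lottery is a continuous function of these times. In the limit, a flexible agent of kind $k$ gets $a_k$ with probability $1/2$, no other $a$-good, and each $b$-good with probability $1/(4K)$. The consumption of $a_k$ and $b_k$ together is therefore
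\[
Nt_{b_k}+s_k(w)/2+\gamma_k+o(1),
\]
where $\gamma_k$ does not depend on $w$, $\omega$ or $N$. This is within $2R$ of $c_{a_k}+c_{b_k}$. Define $V_k(w)=2(c_{a_k}+c_{b_k}-\gamma_k-Nt_{b_k})$. For large $N$,
\begin{equation}\label{eq:V}
\|\mathbf s(w)-V(w)\|_\infty\le4R+\tfrac12 .
\end{equation}

For large $N$, every flexible agent gets a good from $\{a_1,\dots,a_K,b_1,\dots,b_k\}$ with probability exactly $t_{b_k}$. This set is an upper set for all $K$ kinds. Hence $V(w)=V(w')$ whenever $w$ and $w'$ are safe and differ in one letter.

\emph{Counting safe profiles.} Fix such an $N$, and fix an $\omega$ for which at least a fraction $1-\delta$ of the words are safe. Take $\rho$ and $g$ from Lemma~\ref{lem:flow} with $H=8R+2$. For a uniformly random word $w$, let
\[
X=\frac KF\sum_{i=1}^F\E\Bigl[1_{\{w\text{ safe}\}}\;\rho_{w_i}\bigl(\mathbf s(w)-V(w)\bigr)\Bigr].
\]
We bound $X$ in two ways. First, $\sum_i\rho_{w_i}=\sum_ks_k\rho_k\ge\min_ks_k$. So $X\ge1-\delta-\epsilon_F$, where $\epsilon_F=1-(K/F)\,\E\min_ks_k$ tends to zero as $F\to\infty$.

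Second, fix $i$ and the other letters $w_{-i}$, and suppose that some choice of $w_i$ gives a safe word. All safe choices have the same value $V$. Put $\y=\mathbf s(w_{-i})-V$. By \eqref{eq:V}, the coordinates of $\y$ differ by at most $H$. The conditional expectation of the $i$th term is then at most
\[
\frac1K\sum_k\rho_k(\y+\e^k)\le\frac1K\Bigl(1-\frac1{32g}\Bigr).
\]
If no choice is safe, it is zero. Hence $X\le1-1/(32g)$.

Letting $F\to\infty$ gives $g\ge1/(32\delta)>1$. So $g=2H/J$, and $H\ge J/(64\delta)\ge4$. Finally, $R=(H-2)/8\ge H/16\ge J/(1024\delta)$. \qed

\end{document}
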